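# A short proof of the Kato–Oguni theorems on acylindrically hyperbolic Artin groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kato and Oguni determined which triangle-free Artin groups, and which appropriately directed Artin groups of almost large type, are acylindrically hyperbolic. We give a short proof of both theorems. If the defining graph is not complete, it uses two elementary lemmas on roots and a Bass–Serre tree. The only remaining graph in their theorems is a single triangle, for which a short argument in the Deligne complex replaces the tree. The same proof covers every Artin group of rank at least three that is two-dimensional or has a non-complete defining graph.

## 1. Introduction

Let $\Gamma$ be a finite simple graph with vertex set $S$ and edge labels $m_{st}\ge 2$. Put $m_{st}=\infty$ for distinct non-adjacent vertices. The Artin group $A=A_\Gamma$ is generated by $S$, with one relation $sts\cdots=tst\cdots$ for each edge, both sides having length $m_{st}$. Adding the relations $s^2=1$ gives the Coxeter group $W$. We write $\bar g$ for the image of $g\in A$ in $W$, and $A_X$, $W_X$ for the subgroups generated by $X\subseteq S$.

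We call $A$:

- *reducible* if $S$ splits into two non-empty parts with $m_{st}=2$ whenever $s,t$ lie in different parts;
- *two-dimensional* if $1/m_{st}+1/m_{tu}+1/m_{us}\le1$ for every triangle $stu$ of $\Gamma$;
- of *almost large type* if every triangle has all labels greater than $2$, and every $4$-cycle has at least two labels greater than $2$.

Consider the conditions

- (i) $A$ is acylindrically hyperbolic;
- (ii) $A$ is not a direct product of two non-trivial subgroups;
- (iii) $A$ is irreducible.

**Theorem 1** ([KO1, Theorem 1.1]). *Let $\Gamma$ be triangle-free with $|S|\ge3$. Then (i), (ii), (iii) and the following are equivalent.*

- (iv) *$\Gamma$ is not a complete bipartite graph with all labels $2$.*
- (v) *$\Gamma$ is disconnected, or has an induced two-edge path with a label greater than $2$, or has an induced three-edge path with all labels $2$.*

*When these hold, $A$ has trivial centre.*

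**Theorem 2** ([KO1, Theorem 1.2]). *Let $A$ be of almost large type with $|S|\ge3$. Then (i), (ii), (iii) and the following are equivalent.*

- (iv′) *$\Gamma$ is not a star with all labels $2$.*

*When these hold, $A$ has trivial centre.*

In [KO1], Theorem 2 also assumes that $\Gamma$ can be "appropriately directed". We do not need that assumption. We deduce both theorems from the following.

**Theorem A.** *Let $A$ be irreducible with $|S|\ge3$. Suppose that $\Gamma$ is not complete, or that $A$ is two-dimensional. Then $A$ is acylindrically hyperbolic and has no non-trivial finite normal subgroup.*

### Earlier proofs

A subgroup is *weakly malnormal* if it has finite intersection with one of its conjugates.

- Kato and Oguni [KO1] use two CAT(0) metrics of Brady and McCammond [BM]. They find rank-one isometries by three separate analyses of a vertex link.
- Vaskou [V] proves acylindrical hyperbolicity for all irreducible two-dimensional Artin groups of rank at least three, using Martin's link criterion. He checks its hypotheses by studying syllable length in dihedral Artin groups and geodesics in Deligne complexes.
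- Charney, Martin and Morris-Wright [CMM] apply the Minasyan–Osin criterion to the splitting used below. They obtain weak malnormality from the assumption that intersections of conjugates of the edge group are parabolic or, in dimension two, from the geometry of the Deligne complex.
- Extending [CM], Kato and Oguni [KO2] prove acylindrical hyperbolicity whenever $A$ is irreducible and $\Gamma$ is not complete. They construct a contracting WPD element on a reduced clique-cube complex.

So the acylindrical hyperbolicity in Theorem A is known, by [V] and [KO2].

### What is new

The contribution is the proof. Weak malnormality is the main difficulty in [V] and [CMM], and we obtain it by a few lines of computation in the Coxeter group. Lemma 1 reduces it to moving one set of roots off itself. Lemma 2 does this with the numbers game.

As a result, Theorem 1 needs no CAT(0) complex other than a tree, no link computation, and no case distinction on labels in its group-theoretic part. The same argument proves the main theorem of [KO2]. It also gives trivial centre and direct indecomposability without the extra hypotheses on the maximal clique factor made there.

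For complete graphs we use the same criterion as Vaskou. Lemma 1 replaces his analysis of geodesics, and one homomorphism to a triangle group replaces his analysis of syllable length.

Lemma 1 is not new in substance. The action in its proof encodes the retraction $A\to A_X$ of Godelle–Paris, Charney–Paris and Blufstein–Paris (see [BP, G]). For positive lifts of reduced words, the lemma follows from a theorem of Godelle [G], a special case of which is used in [KO2]. We give a complete short proof.

### Quoted results

Apart from textbook facts, Theorem 1 uses only these two general results.

**(MO)** [MO, Corollary 2.2]. If $G=G_1*_CG_2$ with $G_1\ne C\ne G_2$ and $C$ is weakly malnormal in $G$, then $G$ is virtually cyclic or acylindrically hyperbolic.

**(O)** [O, Section 7]. An acylindrically hyperbolic group has finite centre and is not a direct product of two infinite groups.

Two further results, needed only for complete graphs, are stated in Section 4.

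## 2. Disjoint roots give trivial intersections

We recall the standard representation of $W$ [H, §§5.3–5.4]. Let $V$ be the real vector space with basis $(e_s)_{s\in S}$. Define a symmetric bilinear form by $B(e_s,e_s)=1$ and $B(e_s,e_t)=-\cos(\pi/m_{st})$, which is $-1$ if $m_{st}=\infty$. The formula
$$s(v)=v-2B(e_s,v)e_s$$
gives a faithful action of $W$ preserving $B$. The vectors $we_s$ are the *roots*. They have the following standard properties.

- **(R1)** The coefficients of a root are all $\ge0$ (a *positive* root) or all $\le0$. The only positive root proportional to $e_s$ is $e_s$, and $s$ keeps every other positive root positive.
- **(R2)** If $we_s=e_x$ with $s,x\in S$, then $ws=xw$.
- **(R3)** If $m=m_{st}<\infty$, the first $m$ terms of the sequence $e_s,\ se_t,\ ste_s,\dots$ are the unit vectors at angles $0,\pi/m,\dots,(m-1)\pi/m$ from $e_s$ in the Euclidean plane spanned by $e_s,e_t$. The last is $e_t$, and exchanging $s$ and $t$ reverses the list.

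For $X\subseteq S$, let $V_X$ be the span of $\{e_x:x\in X\}$, and put
$$\Phi_X=\{ue_x: u\in W_X,\ x\in X\}\subseteq V_X .$$
Both $V_X$ and $\Phi_X$ are $W_X$-invariant.

**Lemma 1.** *Let $A$ be any Artin group, $X\subseteq S$ and $g\in A$. If $\Phi_X\cap\bar g\Phi_X=\varnothing$, then $A_X\cap gA_Xg^{-1}=1$.*

*Proof.* **Step 1: Deodhar's dichotomy.** Let
$$D=\{d\in W: d^{-1}e_x\text{ is positive for all }x\in X\}.$$
For $d\in D$ and $s\in S$, exactly one of the following holds:

- (a) $de_s\notin V_X$ and $ds\in D$;
- (b) $de_s=e_x$ for some $x\in X$.

Indeed, if $de_s\notin V_X$, then none of the positive roots $d^{-1}e_x$ equals $e_s$. So $s$ keeps them positive, and $ds\in D$. Otherwise $de_s=\sum_{x\in X}\lambda_xe_x$ with all $\lambda_x$ of one sign. Then $e_s=\sum\lambda_x\,d^{-1}e_x$ is a sum without cancellation. So some $d^{-1}e_x$ is proportional to $e_s$, and hence equal to it.

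**Step 2: a right action of $A$ on $A_X\times D$.** Put
$$(a,d)\cdot s=\begin{cases}(a,\,ds)&\text{in case (a)},\\ (ax,\,d)&\text{in case (b)}.\end{cases}$$
Each $s$ acts bijectively: in case (a) it swaps $(a,d)$ and $(a,ds)$, and in case (b) it permutes $A_X\times\{d\}$. By (R2), in both cases the product $\bar ad\in W$ is multiplied on the right by $s$.

We check the relation for an edge with label $m=m_{st}$. Let $\beta_1,\dots,\beta_m$ be the list in (R3), and apply the word $s_1\cdots s_m=sts\cdots$ to $(a,d)$. Just before the $i$-th letter, the second coordinate lies in $W_X\,ds_1\cdots s_{i-1}$. So the $i$-th step has type (b) exactly when $d\beta_i\in V_X$. The same holds for $tst\cdots$, with the list reversed.

Any two of the $\beta_i$ span the plane containing them all. So there are three cases.

- *No $d\beta_i$ lies in $V_X$.* Both words leave $a$ unchanged.
- *Exactly one $d\beta_i$ lies in $V_X$.* Each word has a single step of type (b). All earlier steps have type (a), so in both words the letter $x$ produced is given by $e_x=d\beta_i$. Both words turn $a$ into $ax$.
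- *Every $d\beta_i$ lies in $V_X$.* Then $de_s=e_x$ and $de_t=e_y$ with $x,y\in X$, and $m_{xy}=m$ because $d$ preserves $B$. The words multiply $a$ by $xyx\cdots$ and $yxy\cdots$, of length $m$, which are equal.

In each case the first coordinates agree. The products in $W$ also agree, so the second coordinates do too. Thus $A$ acts. The action commutes with left multiplication of the first coordinate by $A_X$, and $(1,1)\cdot h=(h,1)$ for $h\in A_X$.

**Step 3: conclusion.** Write $(1,1)\cdot g=(a,d)$. Then $\bar ad=\bar g$, so $d\Phi_X\cap\Phi_X=\varnothing$. In particular $due_y\ne e_x$ for all $u\in W_X$ and $x,y\in X$. Hence a word in $X^{\pm1}$, applied to $(a,d)$, makes only steps of type (a).

Now suppose $hg=gk$ with $h,k\in A_X$. Then
$$(ha,\,d)=(1,1)\cdot hg=(1,1)\cdot gk=(a,\,d\bar k),$$
so $h=1$. ∎

**Observation.** *If $X\neq\varnothing$ and $A_X\cap gA_Xg^{-1}=1$, then $A$ is not virtually cyclic, and no conjugate of $A_X$ contains a non-trivial normal subgroup of $A$.*

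Indeed, $A_X$ is infinite, as one sees by mapping every generator to $1\in\mathbb Z$, and two infinite subgroups of a virtually cyclic group have infinite intersection. A normal subgroup lying in one conjugate of $A_X$ lies in all of them.

## 3. Theorem A when $\Gamma$ is not complete

**Lemma 2.** *Suppose that $A$ is irreducible and $m_{st}=\infty$. Put $X=S\setminus\{s,t\}$. Then $\Phi_X\cap w\Phi_X=\varnothing$ for some $w\in W$.*

*Proof.* By irreducibility, we can list $S$ as $s_1=s,\ s_2=t,\ s_3,\dots,s_n$ so that for each $i\ge3$ there is $j<i$ with
$$c_{ij}:=2\cos(\pi/m_{s_is_j})>0 .$$
All $c_{ij}$ with $i\ne j$ are non-negative, and $c_{12}=2$.

We play Mozes's numbers game [BB, §4.3]. A *position* is a linear form $\varphi$ on $V$, with coordinates $\varphi_i=\varphi(e_{s_i})$. If $\varphi_j>0$, we may *fire* $j$, replacing $\varphi$ by $\varphi\circ s_j$. This negates $\varphi_j$ and adds $c_{ij}\varphi_j$ to each other $\varphi_i$. So firing $j$ lowers no coordinate except the $j$-th.

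The sum $\sigma=\varphi_1+\varphi_2$ never decreases, because firing $1$ or $2$ preserves it. We start at $f=(1,0,\dots,0)$, so $\sigma\ge1$ throughout.

*Claim. From any position with $\sigma>0$, we can make any given coordinate $\varphi_i$ arbitrarily large by firing only indices less than $\max(i,3)$.*

One of $\varphi_1,\varphi_2$ has a positive value $p$. Starting with that index, fire $1$ and $2$ alternately. The values fired are $p,\ p+\sigma,\ p+2\sigma,\dots$, which proves the claim for $i=1,2$. For $i\ge3$, choose $j<i$ with $c_{ij}>0$. Make $\varphi_j$ large by induction, which does not lower $\varphi_i$, and then fire $j$. This proves the claim.

Use the claim to make $\varphi_n,\varphi_{n-1},\dots,\varphi_3$ positive, in that order. A coordinate already treated is never fired again, so it stays positive. We reach a position $f\circ w$ with $f(we_x)>0$ for all $x\in X$. By (R1), $f$ vanishes nowhere on $w\Phi_X$. But $f$ vanishes on all of $\Phi_X$. ∎

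*Proof of Theorem A for non-complete $\Gamma$.* Choose non-adjacent vertices $s\neq t$ and put $X=S\setminus\{s,t\}\neq\varnothing$. No defining relation involves both $s$ and $t$, so
$$A=A_{S\setminus\{s\}}*_{A_X}A_{S\setminus\{t\}} .$$
For each $u\in S$ we have $u\notin A_{S\setminus\{u\}}$, since $u$ is the only generator that changes the $e_u$-coefficient of a vector. So both factors are proper subgroups of $A$ that properly contain $A_X$.

Lemmas 2 and 1 give $g\in A$ with $A_X\cap gA_Xg^{-1}=1$. By (MO) and the Observation, $A$ is acylindrically hyperbolic.

A finite normal subgroup $K$ fixes a vertex of the Bass–Serre tree. By normality it fixes every vertex in that orbit, and hence it fixes an edge. So $K$ lies in a conjugate of $A_X$, and $K=1$ by the Observation. ∎

## 4. Theorem A when $\Gamma$ is complete

This section is not needed for Theorem 1. For Theorem 2 as stated in [KO1], it is needed only when $\Gamma$ is a triangle, because an appropriate direction orients every triangle cyclically, which is impossible in $K_4$. The general case takes no extra work.

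Let $\Gamma$ be complete, $A$ two-dimensional and $|S|\ge3$. The *Deligne complex* $\mathcal D$ is the simplicial complex of chains in the poset of cosets $gA_T$, where $g\in A$ and $|T|\le2$. We use the following two results.

**(CD)** [CD, Proposition 4.4.5; see also V, Section 3]. With the Moussong metric, $\mathcal D$ is a complete CAT(0) space on which $A$ acts by isometries. The link of the vertex $A_{\{a,b\}}$ is the graph joining each $h\in A_{\{a,b\}}$ to the cosets $h\langle a\rangle$ and $h\langle b\rangle$ by edges of length $\pi/(2m_{ab})$.

**(M)** [M, Theorem B and Section 2.2], in the form stated in [V, Theorem D]. Let $G$ act by simplicial isometries on a CAT(0) simplicial complex. Suppose that the stabiliser of some vertex $v$ is weakly malnormal in $G$ and has unbounded orbits in the link of $v$, for the angular path metric. Then $G$ is virtually cyclic or acylindrically hyperbolic.

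**Weak malnormality.** Let $X\subset S$ be any pair, and take $c\in S\setminus X$. The group $W_{X\cup\{c\}}$ is the reflection group of a tiling of the Euclidean or hyperbolic plane by compact triangles. The finite dihedral group $W_X$ fixes a vertex $o$ of the tiling.

The orbit of $o$ meets every tile, so it is not contained in the finitely many mirrors of $W_X$. Choose $w\in W_{X\cup\{c\}}$ with $wo$ on none of them. By (R2), a root in $\Phi_X\cap w\Phi_X$ would give a reflection in $W_X\cap wW_Xw^{-1}$, and its mirror would contain $wo$. So there is no such root. By Lemma 1, $A_X$ meets one of its conjugates trivially.

**Unbounded orbits.** By two-dimensionality, there are $a,b\in S$ with $m=m_{ab}\ge3$. The triangle group
$$\Delta=\langle p,q\mid p^m=q^2=(pq)^7=1\rangle$$
is infinite, since $\frac1m+\frac12+\frac17<1$.

The subgroup $A_{\{a,b\}}$ is the Artin group of the edge $ab$. This is van der Lek's theorem. It also follows from Step 2 above, which works unchanged with the abstract Artin group on $X$ as first coordinate.

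Send $a\mapsto pq$ and $b\mapsto qp$, so that $ab\mapsto p^2$. If $m=2k$, then $(ab)^k$ and its conjugate $(ba)^k$ both map to $1$. If $m=2k+1$, then $(ab)^ka$ and $b(ab)^k$ both map to $q$. So we have a homomorphism $A_{\{a,b\}}\to\Delta$. Its image $H$ is normalised by $q$, and $\Delta=H\cup Hq$. Hence $H$ is infinite.

Suppose the orbit of $1$ in the link of $A_{\{a,b\}}$ were bounded. Then, for some $N$, every element of $A_{\{a,b\}}$ would be a product of $N$ elements of $\langle a\rangle\cup\langle b\rangle$. The images of $a$ and $b$ have finite order, so $H$ would be finite, a contradiction.

**Conclusion.** Apply (M) to the vertex $A_{\{a,b\}}$ of $\mathcal D$. By the Observation, $A$ is not virtually cyclic, so it is acylindrically hyperbolic.

A finite normal subgroup fixes a point of $\mathcal D$ [BH, II.2.8]. It therefore lies in a conjugate of some $A_X$ with $|X|=2$, and is trivial by the Observation. This completes the proof of Theorem A. ∎

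## 5. Proof of Theorems 1 and 2

In Theorem 1 the graph is not complete, and in Theorem 2 the group is two-dimensional. So Theorem A is available in both.

**(i) ⇔ (ii) ⇔ (iii), and the centre.** If $A$ is reducible, it is a direct product of two infinite groups. Then (ii) fails, and (i) fails by (O).

If $A$ is irreducible, Theorem A gives (i). By (O), the centre is finite, and so is one factor of any decomposition $A=G_1\times G_2$. These are finite normal subgroups, so they are trivial by Theorem A.

**(iii) ⇔ (iv) and (iii) ⇔ (iv′).** Take a partition of $S$ witnessing reducibility. An edge inside either part would lie in a triangle with two labels $2$, which neither theorem allows. So $A$ is reducible exactly when $\Gamma$ is complete bipartite with all labels $2$. In Theorem 2 such a graph cannot contain a $4$-cycle, so it must be a star.

**(iv) ⇔ (v).** A complete bipartite graph with all labels $2$ is connected and has no induced three-edge path, so it fails (v).

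Conversely, suppose that (v) fails. Then $\Gamma$ is connected, so every edge lies in a two-edge path. This path is induced because $\Gamma$ is triangle-free. Hence all labels are $2$, and so $\Gamma$ has no induced three-edge path.

Fix an edge $uv$. The neighbour sets $N(u)$ and $N(v)$ are disjoint, and neither contains an edge. A vertex $z$ at distance $2$ from $\{u,v\}$ would give an induced path $z,y,u,v$ or $z,y,v,u$. So $S=N(u)\sqcup N(v)$. Non-adjacent vertices $y\in N(u)$ and $z\in N(v)$ would give an induced path $y,u,v,z$. So $\Gamma$ is complete bipartite, and (iv) fails. ∎

**Central quotients.** The theorems in [KO1] also conclude that the central quotient of every irreducible group in the two classes is virtually cyclic or acylindrically hyperbolic. For $|S|\ge3$ this has just been proved.

For $|S|\le2$, the group is $\mathbb Z$, or free of rank two, or the Artin group of an edge $ab$ with label $m\ge3$. The first two cases are clear. In the last, with $p=ab$, the group has the standard presentation $\langle p,q\mid p^m=q^2\rangle$ for odd $m$, and $\langle p,a\mid ap^{m/2}=p^{m/2}a\rangle$ for even $m$. Killing the central element $p^m$, respectively $p^{m/2}$, gives $\mathbb Z/m*\mathbb Z/2$, respectively $\mathbb Z/(m/2)*\mathbb Z$. These groups are centreless, so they are the central quotients, and they are non-elementary hyperbolic.
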